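# Cartan connections and exact coupled instantons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the heterotic Bianchi identity by instantons on two classes of manifolds, with no hypothesis on the existence of an instanton bundle. To a Riemannian manifold with parallel skew torsion we attach a quadratic Lie algebra and a Cartan-type connection, whose Chern–Weil form is the differential of the torsion. It follows, in every dimension, that a parallel spinor gives a solution of the Killing spinor equations on a string algebroid, and that a parallel Ricci tensor gives a generalized Ricci-flat metric. In particular, every Einstein manifold is generalized Ricci-flat, and every nearly parallel $G_2$-manifold solves the heterotic $G_2$ system with compact gauge group.

A related construction gives exact solutions on the circle bundles, with any fibre size, naturally attached to Kähler–Einstein 3-orbifolds of any sign. As a result, every smooth projective threefold is the quotient of a compact solution by a circle action.

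## 1 Introduction

The heterotic $G_2$ system asks for an integrable $G_2$-structure $\varphi$ on a 7-manifold $M$, with dual form $\psi$ and characteristic torsion $H$, and for a connection $\theta$ on a principal $K$-bundle, such that

$$F_\theta\wedge\psi=0,\qquad dH=\langle F_\theta\wedge F_\theta\rangle. \tag{1.1}$$

Here $K$ is a real Lie group and $\langle\cdot,\cdot\rangle$ is a non-degenerate invariant pairing on its Lie algebra. Following [dlOLS18], da Silva, Garcia-Fernandez, Lotay and Sá Earp proved in [dSGFLSE24] that each solution gives rise to a coupled $G_2$-instanton and to a generalized Ricci-flat metric. They also developed the analogous theory for spinors in arbitrary dimension. This theory needs solutions as its input, and compact ones with $H\neq0$ are scarce, as emphasised in [CGFMT26].

The difficulty is that (1.1) prescribes the Chern–Weil form of an instanton pointwise. Most exact solutions come from a large symmetry group or from a torus fibration over a hyperkähler surface, see e.g. [II05, FIUV11, dlOG21, CGFT22, MRV25, dBFM26]. Clarke, Garcia-Fernandez, Moreno and Tipler [CGFMT26] obtain solutions near a torsion-free structure, assuming that an acyclic instanton satisfying the anomaly condition is given. Contact Calabi–Yau manifolds are treated in [LSE23, dSGFLSE24], and $\eta$-Einstein Sasakian and 3-$(\alpha,\delta)$-Sasaki manifolds in [GS24]. Apart from a degenerate case in [GS24], the connections found there are instantons only approximately.

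Our approach is to build the gauge field from the geometry alone. Suppose that $A$ is a connection on the frame bundle and $e$ is the solder form. We regard $A+e$ as a connection for a larger Lie algebra. The Chern–Weil forms of $A$ and $A+e$ each involve the unknown Weyl-type part of the curvature, but this part cancels in their difference. The task is to choose the algebra so that both connections are instantons and the difference is $dH$.

We prove three main results. Theorem 2.5 carries out this plan for every geometry with parallel skew torsion, in any dimension. It solves the Bianchi identity in all cases, the Killing spinor equations when there is a parallel spinor, and the generalized Ricci-flat equations when the Ricci tensor is parallel. Theorem 3.2 deduces that every $G_2$-structure with parallel characteristic torsion solves (1.1). For nearly parallel structures the solution takes the form used in physics, with an instanton on the tangent bundle, gauge group $G_2$ and $\alpha'>0$. Theorem 4.3 treats the natural $G_2$-structures on $\eta$-Einstein Sasakian manifolds, whose characteristic torsion is in general not parallel. It applies to positive, null and negative structures, and to every fibre size. Hence the $G_2$-structures of [LSE23] solve (1.1) exactly for a different gauge field, and every smooth projective threefold is the circle quotient of a solution (Corollary 4.4).

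Several ingredients have a history. The algebra of Section 2.3 combines the constructions of Nomizu [Nom54] and Kostant [Kos56] with a double extension in the spirit of [MR85]. The splitting of the curvature into a model part and a Riemannian part is used by Cleyton and Swann [CS04]. The use of $A+e$ as a gauge field goes back to MacDowell and Mansouri [MM77]. The closest earlier work is that of Harland and Nölle [HN12]. On manifolds with real Killing spinors, they showed that the canonical connection and the cone connection are instantons, and they used the difference of Chern–Weil forms to solve the Bianchi identity on cylinders. Gemmer and Lechtenfeld [GL13] used the same cancellation on nearly parallel $G_2$-manifolds, in compactifications with condensates. The nearly parallel formula (3.1) is thus implicit in these papers. To our knowledge, Theorem 2.5, Theorem 4.3 in its stated generality and Corollary 4.4 are new.

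The results have limits. Our pairings are in general indefinite, and $K$ is non-compact in the null and negative Sasakian cases. Both are allowed by the definition in [dSGFLSE24]. The coupling constant is comparable to the square of the curvature radius, so these are not large volume solutions. Finally, we do not decide whether every closed spin 7-manifold carries an exact solution (Problem 1).

This paper is organized as follows. Section 2 contains the construction in arbitrary dimension, and Section 3 specialises it to $G_2$-structures. Section 4 deals with Sasakian manifolds. In Section 5 we show that approximate solutions exist on every closed spin 7-manifold, to all orders, so that only exact solutions can carry topological information. Appendix A collects the linear algebra.

## 2 Coupled instantons from Cartan connections

### 2.1 Background on the Killing spinor equations

We use the conventions of [dSGFLSE24]. Let $(M^n,g)$ be a connected oriented Riemannian manifold, let $H\in\Omega^3(M)$, and set

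$$\nabla^+_XY=\nabla^g_XY+\tfrac12T(X,Y),\qquad g(T(X,Y),Z)=H(X,Y,Z).$$

Let $\theta$ be a connection on a principal $K$-bundle, where $\mathfrak k=\mathrm{Lie}(K)$ has a non-degenerate invariant pairing. The *heterotic Bianchi identity* is

$$dH=\langle F_\theta\wedge F_\theta\rangle. \tag{2.1}$$

A solution of (2.1) defines a string algebroid with a generalized metric. When $M$ is spin, the *Killing spinor equations* with parameter $\lambda\in\mathbb R$, for a real spinor $\eta$ and a one-form $\zeta$, are

$$\nabla^+\eta=0,\qquad F_\theta\cdot\eta=0,\qquad \big(D^{1/3}-\tfrac12\zeta\big)\cdot\eta=\lambda\eta. \tag{2.2}$$

Here $D^{1/3}$ is the Dirac operator of the metric connection with torsion $\frac13H$. By [dSGFLSE24, Theorem 2.32], equation (2.1) and the first two equations in (2.2) imply the coupled instanton equation.

In all our solutions $\zeta=0$. In this case the *generalized Ricci-flat equations* [dSGFLSE24, (2.23)] read

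$$\mathrm{Rc}-\tfrac14H^2+\sum_j\langle i_{v_j}F_\theta,i_{v_j}F_\theta\rangle=0,\qquad d^*H=0,\qquad d_\theta^*F_\theta+(-1)^n*(F_\theta\wedge*H)=0, \tag{2.3}$$

where $\{v_j\}$ is an orthonormal frame. We will use two standard reformulations. The Ricci tensor of $\nabla^+$ is

$$\mathrm{Rc}^+=\mathrm{Rc}-\tfrac14H^2-\tfrac12d^*H. \tag{2.4}$$

Moreover, $(-1)^n*(F_\theta\wedge*H)=-F_\theta\lrcorner H$. Substituting the definition of $\nabla^+$, the last equation in (2.3) becomes

$$\sum_j(\nabla^{\theta,+}_{v_j}F_\theta)(v_j,\cdot)=0, \tag{2.5}$$

where $\nabla^{\theta,+}$ is the covariant derivative induced by $\theta$ and $\nabla^+$.

### 2.2 Geometries with parallel torsion

**Definition 2.1.** *The triple $(M,g,H)$ is a* geometry with parallel torsion *if $\nabla^+H=0$.*

Fix such a geometry and write $V=\mathbb R^n$. Let $G\subset SO(n)$ be the closure of the holonomy group of $\nabla^+$, with Lie algebra $\mathfrak g$, and let $P\to M$ be the corresponding $G$-structure. Denote by $A\in\Omega^1(P,\mathfrak g)$ the connection form of $\nabla^+$ and by $e\in\Omega^1(P,V)$ the solder form. Parallel tensors are constant on $P$. In particular, we regard $H$ and $T$ as $G$-invariant tensors on $V$.

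Define the equivariant map

$$\mu\colon\Lambda^2V\to\mathfrak g^*,\qquad \mu(X,Y)(h)=g(hX,Y).$$

The components of $\mu$ are precisely the 2-forms in $\mathfrak g\subset\Lambda^2V^*$. We view an element $C\in S^2\mathfrak g$ both as a symmetric form on $\mathfrak g^*$ and as a map $\mathfrak g^*\to\mathfrak g$. It defines a curvature tensor $C(X,Y)=C\mu(X,Y)$, for which

$$g(C(X,Y)Z,W)=C\big(\mu(X,Y),\mu(Z,W)\big).$$

Write $\mathfrak S$ for the cyclic sum over $X,Y,Z$. The associated 4-form and Ricci tensor are

$$C(\mu\wedge\mu)(X,Y,Z,W)=2\,\mathfrak S\,C\big(\mu(X,Y),\mu(Z,W)\big),\qquad \mathrm{Rc}_C(X,Y)=-\sum_jC\big(\mu(v_j,X),\mu(v_j,Y)\big).$$

Finally, set $H_k=v_k\lrcorner H$. The next lemma is well known, cf. [FI02, CS04]. We include the proof in order to fix signs.

**Lemma 2.2.** *The curvature $R$ of $\nabla^+$ takes values in $S^2\mathfrak g$, and*

$$R(\mu\wedge\mu)=\sum_kH_k\wedge H_k=dH. \tag{2.6}$$

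*Furthermore, $d^*H=0$ and*

$$\mathfrak S\,\mu(T(X,Y),Z)=0,\qquad \mathfrak S\,(\nabla^+_XR)(Y,Z)=0. \tag{2.7}$$

*Proof.* Since $T$ is parallel, the first Bianchi identity reads

$$\mathfrak S\,g(R(X,Y)Z,W)=\mathfrak S\,H(T(X,Y),Z,W)=\tfrac12\sum_k(H_k\wedge H_k)(X,Y,Z,W).$$

So $R$ differs by a 4-form from a tensor satisfying the classical Bianchi identity, and it is therefore symmetric on $\Lambda^2V$. Its image lies in $\mathfrak g$, hence $R\in S^2\mathfrak g$. The displayed identity is the first equality in (2.6). Any $\nabla^+$-parallel form $\beta$ satisfies $d\beta=\sum_kH_k\wedge(v_k\lrcorner\beta)$, which gives the second equality. The tensor $\mathrm{Rc}^+=\mathrm{Rc}_R$ is symmetric, so $d^*H=0$ by (2.4).

For $h\in\mathfrak g$ we have

$$\mathfrak S\,\mu(T(X,Y),Z)(h)=-\mathfrak S\,H(X,Y,hZ)=0,$$

because $h$ annihilates $H$. Consequently $\mathfrak S\,R(T(X,Y),Z)=0$, and the second Bianchi identity gives the last claim. $\square$

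The function $R\colon P\to S^2\mathfrak g$ is in general not constant. We extract a constant model from it by choosing $u\in P$ and averaging with respect to the Haar probability measure:

$$S=\int_Gk\cdot R(u)\,dk\in(S^2\mathfrak g)^G. \tag{2.8}$$

The 4-form $\sum_kH_k\wedge H_k$ is $G$-invariant. Hence (2.6) implies

$$S(\mu\wedge\mu)=\sum_kH_k\wedge H_k. \tag{2.9}$$

In the same way, if $\mathrm{Rc}^+$ is parallel then $\mathrm{Rc}_S=\mathrm{Rc}_R$ at every point of $P$.

### 2.3 A quadratic Lie algebra

When $S$ is non-degenerate, the Nomizu algebra of the pair $(T,S)$ carries an invariant pairing. We need a substitute which exists for every $S$. On $\mathfrak n=V\oplus\mathfrak g^*$, define

$$[X,Y]=-T(X,Y)-\mu(X,Y),\qquad [a,X]=-[X,a]=(Sa)X,\qquad [a,b]=\mathrm{ad}^*_{Sa}b, \tag{2.10}$$

for $X,Y\in V$ and $a,b\in\mathfrak g^*$.

**Lemma 2.3.** *The bracket (2.10) makes $\mathfrak n$ a Lie algebra, on which $G$ acts by automorphisms.*

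*Proof.* The bracket is built from $G$-invariant tensors, so it is equivariant. For $h\in\mathfrak g$,

$$[a,b](h)=b([h,Sa])=S(\mathrm{ad}_h^*a,b). \tag{2.11}$$

This is skew in $a,b$ by the invariance of $S$, so the bracket is skew-symmetric.

The operator $[a,\cdot]$ on $\mathfrak n$ is the natural action of $Sa\in\mathfrak g$. It is therefore a derivation, and the Jacobi identity holds for every triple containing an element of $\mathfrak g^*$. For three vectors,

$$\mathfrak S\,[[X,Y],Z]=\mathfrak S\,\big(T(T(X,Y),Z)-S(X,Y)Z\big)+\mathfrak S\,\mu(T(X,Y),Z).$$

The last sum vanishes by (2.7). The inner product of the first sum with $W$ is one half of $\big(\sum_kH_k\wedge H_k-S(\mu\wedge\mu)\big)(X,Y,Z,W)$, which vanishes by (2.9). $\square$

Let $N$ be the simply connected Lie group with Lie algebra $\mathfrak n$. The action of $G$ on $\mathfrak n$ lifts to $N$, and we set

$$K=G\ltimes N,\qquad \mathfrak k=\mathfrak g\oplus V\oplus\mathfrak g^*.$$

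We endow $\mathfrak k$ with the symmetric bilinear form determined by

$$\langle h+X+a,\,h+X+a\rangle=g(X,X)-2a(h)-S(a,a). \tag{2.12}$$

**Lemma 2.4.** *The pairing (2.12) is non-degenerate and $K$-invariant.*

*Proof.* The pairing is definite on $V$. On the orthogonal complement $\mathfrak g\oplus\mathfrak g^*$, the subspace $\mathfrak g$ is isotropic and is perfectly paired with $\mathfrak g^*$. This proves non-degeneracy. Invariance under $G$ is clear, so it remains to check that $\mathrm{ad}_a$ and $\mathrm{ad}_X$ are skew.

On $\mathfrak n$, the map $\mathrm{ad}_a$ coincides with $\mathrm{ad}_{Sa}$, so it is skew there. We also have $[a,h]=-\mathrm{ad}^*_ha$. Thus $\langle[a,h],h'\rangle=-a([h,h'])$ is skew in $h,h'$, and $\langle[a,h],X\rangle=0=\langle h,[a,X]\rangle$. By (2.11),

$$\langle[a,h],b\rangle=S(\mathrm{ad}^*_ha,b)=[a,b](h)=-\langle h,[a,b]\rangle.$$

The map $\mathrm{ad}_X$ sends $\mathfrak g\oplus\mathfrak g^*$ into its orthogonal complement $V$. The remaining cases are

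$$\langle[X,Y],Z\rangle=-H(X,Y,Z),$$
$$\langle[X,Y],h\rangle=g(hX,Y)=-\langle Y,[X,h]\rangle,$$
$$\langle[X,Y],a\rangle=g((Sa)X,Y)=-\langle Y,[X,a]\rangle,$$

and the first of these is skew in $Y,Z$. $\square$

### 2.4 The Bianchi identity and generalized Ricci-flat metrics

The solder form is horizontal and $G$-equivariant. There is therefore a unique connection $\theta$ on $P\times_GK$ whose restriction to $P$ is

$$\theta=A+e. \tag{2.13}$$

**Theorem 2.5.** *Let $(M,g,H)$ be a geometry with parallel torsion, of any dimension. Let $K$, $\langle\cdot,\cdot\rangle$ and $\theta$ be as above.*

1. *The components of $F_\theta$ are 2-forms in $\mathfrak g$, and the heterotic Bianchi identity (2.1) holds.*
2. *Suppose that $M$ is spin and has a non-zero $\nabla^+$-parallel spinor. Then $\theta$ is an instanton for every such spinor, and $(g,H,\theta,\eta)$ is a coupled instanton. Moreover, some non-zero parallel spinor solves the Killing spinor equations (2.2) with $\zeta=0$.*
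3. *Suppose that $\nabla^+\mathrm{Rc}^+=0$. Then $(g,H,\theta)$ solves the generalized Ricci-flat equations (2.3).*

*Proof.* The structure equations give $d_Ae=T$. By (2.10),

$$F_\theta(X,Y)=R(X,Y)+T(X,Y)+[X,Y]=R\mu(X,Y)-\mu(X,Y). \tag{2.14}$$

The right-hand side factors through $\mu$, so the components of $F_\theta$ lie in $\mathfrak g$. By (2.12),

$$\langle F_\theta(X,Y),F_\theta(Z,W)\rangle=(2R-S)\big(\mu(X,Y),\mu(Z,W)\big). \tag{2.15}$$

Using (2.6) and (2.9), we conclude that

$$\langle F_\theta\wedge F_\theta\rangle=2R(\mu\wedge\mu)-S(\mu\wedge\mu)=2\,dH-dH=dH.$$

This proves the first statement.

A parallel spinor is fixed by the spin holonomy group, and hence by its closure. It is therefore annihilated by $\mathfrak g$, and so $F_\theta\cdot\eta=0$. The coupled instanton equation follows from [dSGFLSE24, Theorem 2.32]. On parallel spinors, $D^{1/3}$ acts as Clifford multiplication by a constant multiple of $H$. This operator is symmetric, because $H$ is a 3-form. It preserves the finite-dimensional space of parallel spinors, because $\nabla^+H=0$. Any of its eigenvectors solves (2.2) with $\zeta=0$.

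Suppose now that $\mathrm{Rc}^+$ is parallel, so that $\mathrm{Rc}_S=\mathrm{Rc}_R=\mathrm{Rc}^+$. Taking a trace in (2.15) gives

$$\sum_j\langle i_{v_j}F_\theta,i_{v_j}F_\theta\rangle=-2\,\mathrm{Rc}_R+\mathrm{Rc}_S=-\mathrm{Rc}^+.$$

Together with (2.4) and $d^*H=0$, this proves the first two equations in (2.3). For the third, note that $\mu$ is parallel. The left-hand side of (2.5), evaluated on $Y$, is thus

$$\sum_j(\nabla^+_{v_j}R)(v_j,Y)+\sum_j[v_j,F_\theta(v_j,Y)]. \tag{2.16}$$

By the pair symmetry of $R$ and (2.7),

$$\sum_jg\big((\nabla^+_{v_j}R)(v_j,Y)Z,W\big)=(\nabla^+_W\mathrm{Rc}^+)(Z,Y)-(\nabla^+_Z\mathrm{Rc}^+)(W,Y)=0.$$

The second sum in (2.16) equals $\sum_j(S-R)(v_j,Y)v_j$. This vector is dual to $(\mathrm{Rc}_R-\mathrm{Rc}_S)(Y,\cdot)=0$, so (2.5) holds. $\square$

Taking $H=0$ in the third statement, we obtain the following.

**Corollary 2.6.** *Every oriented Riemannian manifold with parallel Ricci tensor, and in particular every oriented Einstein manifold, underlies a generalized Ricci-flat metric on a string algebroid.*

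*Remark* 2.7. Let $\mathfrak g_S=\mathfrak g\oplus V$ be the Nomizu algebra, in which $[X,Y]=-T(X,Y)-S(X,Y)$. If $S$ is non-degenerate, then

$$h+X+a\longmapsto(h,\ h+Sa+X)$$

is an isomorphism $\mathfrak k\cong\mathfrak g\oplus\mathfrak g_S$. It identifies $\theta$ with the pair formed by $\nabla^+$ and the Cartan connection $A+e$ modelled on $\mathfrak g_S$, whose curvatures are $R$ and $R-S$. The Cartan connection is flat exactly when $R$ is constant, which is the locally naturally reductive case. In general, it supplies the term which cancels the inhomogeneous part of the Chern–Weil form of $\nabla^+$. ◯

## 3 Parallel torsion and the heterotic $G_2$ system

### 3.1 The existence theorem

Let $\varphi$ be a $G_2$-structure with torsion forms $\tau_0,\tau_1,\tau_2,\tau_3$. It is *integrable* if $\tau_2=0$. By [FI02, FI03], this holds if and only if $\varphi$ is parallel for a metric connection $\nabla^+$ with skew torsion. That connection is unique, and its torsion is

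$$H=\tfrac16\tau_0\varphi-\tau_1\lrcorner\psi-\tau_3.$$

**Definition 3.1** ([dSGFLSE24, Definition 3.4]). *A pair $(\varphi,\theta)$ solves the* heterotic $G_2$ system *if $\varphi$ is integrable, $\tau_0$ is constant, and (1.1) holds.*

We write $\mathrm{tr}$ for the trace in the 7-dimensional representation. It is negative definite on $\mathfrak{so}(7)$.

**Theorem 3.2.** *Let $\varphi$ be an integrable $G_2$-structure on a connected 7-manifold.*

1. *If $\nabla^+H=0$, then $\varphi$ and the connection (2.13) solve the heterotic $G_2$ system.*
2. *If $\varphi$ is nearly parallel, that is, $d\varphi=\tau_0\psi$ for a constant $\tau_0\ne0$, then both $\nabla^+$ and the metric connection $\tilde\nabla=\nabla^g+\frac32T$ are $G_2$-instantons. Their curvatures satisfy*

$$dH=\frac{6}{\tau_0^2}\Big(\mathrm{tr}\,R\wedge R-\mathrm{tr}\,\tilde R\wedge\tilde R\Big). \tag{3.1}$$

*Thus $\varphi$ solves the heterotic $G_2$ system with $K=G_2\times SO(7)$.*

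*Proof.* In the first case $G\subset G_2$, so Theorem 2.5 gives (1.1). The function $\tau_0=\frac67\langle H,\varphi\rangle$ is constant, since $H$ and $\varphi$ are parallel.

In the second case, set $c=\tau_0/6$. Then $H=c\varphi$ is parallel, and $R\in S^2\mathfrak g_2$ by Lemma 2.2. Write $L_X=X\times\cdot$ and $a_X=cL_X$. We have $T(X,Y)=c\,X\times Y$ and $\tilde\nabla=\nabla^++a$. By Lemma A.1,

$$\tilde R(X,Y)=R(X,Y)+c^2L_{X\times Y}+c^2[L_X,L_Y]=R(X,Y)+c^2\delta(X,Y),$$

so $\tilde\nabla$ is an instanton.

Recall the Chern–Simons formula for connections $A$ and $A+a$:

$$\mathrm{tr}\,F_{A+a}\wedge F_{A+a}-\mathrm{tr}\,F_A\wedge F_A=d\,CS(a),\qquad CS(a)=\mathrm{tr}\big(2a\wedge F_A+a\wedge d_Aa+\tfrac23a\wedge a\wedge a\big). \tag{3.2}$$

Here the first term of $CS(a)$ vanishes, because each $L_X$ is orthogonal to $\mathfrak g_2$. Lemma A.1 gives

$$\mathrm{tr}(a\wedge d_Aa)=-18c^3\varphi,\qquad \mathrm{tr}(a\wedge a\wedge a)=18c^3\varphi.$$

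Hence $CS(a)=-6c^3\varphi=-\frac16\tau_0^2H$, and (3.1) follows. $\square$

*Remark* 3.3. In the physics literature the pairing is $\frac{\alpha'}4(\mathrm{tr}_{\mathrm{gauge}}-\mathrm{tr}_{\mathrm{tangent}})$, cf. [CGFMT26, Remark 2.8]. Equation (3.1) has this form, with gauge field $\nabla^+$, tangent connection $\tilde\nabla$ and $\alpha'=24/\tau_0^2>0$. On the round sphere $\tilde\nabla$ is flat, and we recover the solution of [II05]. ◯

### 3.2 Examples

By [dSGFLSE24, Theorems 4.6 and 4.9], each of the following $G_2$ solutions gives a coupled $G_2$-instanton and a generalized Ricci-flat metric.

**Example 3.4.** Simply connected Sasaki–Einstein 7-manifolds are nearly parallel, and so are squashed 3-Sasakian manifolds [FKMS97]. These include all 28 oriented homotopy spheres [BGKT05] and manifolds with arbitrary second Betti number [BGMR98]. Theorem 3.2 also applies to the proper nearly parallel structures recently obtained by gluing in [Glu26]. △

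**Example 3.5.** The canonical connection of a strictly nearly Kähler 6-manifold $Z$ has parallel skew torsion and holonomy in $SU(3)$. The product $G_2$-structure on $Z\times S^1$ therefore solves the heterotic $G_2$ system. This includes the inhomogeneous examples of [FH17]. △

**Example 3.6.** The canonical $G_2$-structure of a 7-dimensional 3-$(\alpha,\delta)$-Sasaki manifold has parallel characteristic torsion [AD20]. It therefore solves the heterotic $G_2$ system exactly, for all values of the parameters. For connections on the tangent bundle, exact solutions were obtained in [GS24] in the degenerate case. △

**Example 3.7.** On a simply connected Sasaki–Einstein manifold of dimension $2m+1$, a suitable rescaling of the fibres gives a metric admitting a connection with parallel skew torsion and holonomy in $SU(m)$ [HN12]. Theorem 2.5 then gives solutions of the Killing spinor equations in all odd dimensions $2m+1\geq5$. △

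## 4 Exact solutions on Sasakian manifolds

### 4.1 The $G_2$-structures

Let $(\alpha,\omega,\Omega)$ be an $SU(3)$-structure on a 7-manifold. In an adapted coframe $\alpha,e^1,e^2,e^3$, with $\alpha$ real and the $e^j$ complex, we have

$$\omega=\tfrac i2\sum_je^j\wedge\bar e^j,\qquad \Omega=e^1\wedge e^2\wedge e^3.$$

**Definition 4.1.** *The structure is* $\eta$-Einstein of type $(p,q)$, *for real constants $p\neq0$ and $q$, if*

$$d\alpha=p\,\omega,\qquad d\Omega=iq\,\alpha\wedge\Omega. \tag{4.1}$$

Up to normalisation, these are the $\eta$-Einstein Sasakian structures with a compatible transverse volume form, cf. [BG08]. Replacing $\alpha$ by $s\alpha$ rescales the fibres and changes the type to $(sp,q/s)$. The contact Calabi–Yau structures of [LSE23] have type $(\varepsilon,0)$. We consider the $G_2$-structure

$$\varphi=\alpha\wedge\omega+\mathrm{Re}\,\Omega,\qquad \psi=\tfrac12\omega^2-\alpha\wedge\mathrm{Im}\,\Omega. \tag{4.2}$$

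From (4.1) we obtain $d\psi=0$ and $d\varphi=p\,\omega^2-q\,\alpha\wedge\mathrm{Im}\,\Omega$. Hence $\varphi$ is integrable, $\tau_0=\frac17(6p+4q)$ is constant, and $*d\varphi=2p\,\alpha\wedge\omega+q\,\mathrm{Re}\,\Omega$. The characteristic torsion is

$$H=\tfrac76\tau_0\varphi-*d\varphi=p\,\alpha\wedge\omega+\big(p-\tfrac q3\big)\big(\mathrm{Re}\,\Omega-2\,\alpha\wedge\omega\big). \tag{4.3}$$

In this section, $e$ denotes the column $(e^1,e^2,e^3)^t$, and $r=q/3$.

The Reeb field $\xi$ satisfies $\mathcal L_\xi\omega=0$ and $\mathcal L_\xi\Omega=iq\,\Omega$. So $\omega$ and the transverse almost complex structure descend to the local leaf spaces, which are Kähler by (4.1). Let $A'$ be the pullback of their Levi-Civita connection. Then $de+A'\wedge e=0$, and so $d\Omega=-\mathrm{tr}_{\mathbb C^3}A'\wedge\Omega$. The one-form $\mathrm{tr}_{\mathbb C^3}A'+iq\alpha$ is imaginary and its wedge product with $\Omega$ vanishes, so it is zero. Therefore

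$$A=A'+ir\,\alpha\,I$$

is an $SU(3)$-connection, and

$$d_Ae=ir\,\alpha\wedge e. \tag{4.4}$$

The trace of $F_{A'}$ is $-ipq\,\omega$, so the transverse metric is Einstein with constant $pq$. By the symmetries of a Kähler curvature tensor, the contraction of $F_{A'}$ with $\omega$ is then a scalar endomorphism. The same holds for $F_A=F_{A'}+irp\,\omega I$, which is also trace-free. Thus $F_A$ is horizontal, of type $(1,1)$ and primitive. It follows that $A$ is a $G_2$-instanton.

### 4.2 A family of instantons

Let $SU(3)$ act on $\mathbb C\oplus\mathbb C^3\oplus\overline{\mathbb C^3}$, preserving the quadratic form $u^2+2v^tw$. We regard $A$ as an $SO(7,\mathbb C)$-connection through this action. Write $[e]$ for the matrix with entries $[e]_{jk}=\sum_l\epsilon_{jkl}e^l$. For $t\in\mathbb R$ and $x,y\in\mathbb C$, define

$$a(t,x,y)=\begin{pmatrix}0&-x\,\bar e^{\,t}&-x\,e^t\\ x\,e&it\,\alpha I&y\,[\bar e]\\ x\,\bar e&y\,[e]&-it\,\alpha I\end{pmatrix}. \tag{4.5}$$

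This form is $SU(3)$-equivariant and takes values in $\mathfrak{so}(7,\mathbb C)$. Hence $A+a$ is a globally defined connection.

**Proposition 4.2.** *Suppose that*

$$x(r+t-4y)=0,\qquad y(r-2t)=2x^2,\qquad 3pt=4y^2-2x^2. \tag{4.6}$$

*Then $A+a$ is a $G_2$-instanton, and its Chern–Simons form (3.2) is*

$$CS(a)=\big(6pt^2-8r(x^2+y^2)\big)\,\alpha\wedge\omega+24\,x^2y\,\mathrm{Re}\,\Omega. \tag{4.7}$$

*Proof.* Set $\Phi=d_Aa+a\wedge a=F_{A+a}-F_A$, and write $\beta\equiv\beta'$ when $(\beta-\beta')\wedge\psi=0$. By (4.4) and Lemma A.2,

$$\begin{aligned}
\Phi_{21}&=ix(r+t)\,\alpha\wedge e-xy\,\bar e\times\bar e&&\equiv ix\,(r+t-4y)\,\alpha\wedge e,\\
\Phi_{32}&=iy(r-2t)\,\alpha\wedge[e]-x^2\,\bar e\wedge\bar e^{\,t}&&\equiv i\big(y(r-2t)-2x^2\big)\,\alpha\wedge[e],\\
\Phi_{22}&=ipt\,\omega I-x^2\,e\wedge\bar e^{\,t}+y^2\,[\bar e]\wedge[e]&&\equiv\tfrac i3\big(3pt+2x^2-4y^2\big)\,\omega I.
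\end{aligned}$$

The blocks $\Phi_{31},\Phi_{23},\Phi_{33}$ are obtained from these by complex conjugation, with $x$ and $y$ held fixed. Since $\Phi$ takes values in $\mathfrak{so}(7,\mathbb C)$, we have $\Phi_{11}=0$, $\Phi_{12}=-\Phi_{31}^t$ and $\Phi_{13}=-\Phi_{21}^t$. Thus (4.6) implies $\Phi\wedge\psi=0$.

We now compute the three terms of $CS(a)$. First, $\mathrm{tr}(a\wedge F_A)=0$, because the diagonal blocks of $a$ are scalar and those of $F_A$ are trace-free.

Next, consider $\mathrm{tr}(a\wedge d_Aa)$. The diagonal blocks together contribute $-6pt^2\,\alpha\wedge\omega$. Each of the four blocks containing $x$ contributes $-2rx^2\,\alpha\wedge\omega$, and each of the two blocks containing $y$ contributes $-4ry^2\,\alpha\wedge\omega$. Therefore

$$\mathrm{tr}(a\wedge d_Aa)=-\big(6pt^2+8r(x^2+y^2)\big)\,\alpha\wedge\omega.$$

Finally, write $a=a_0+b$, where $a_0$ is the block-diagonal part. Since $\alpha\wedge\alpha=0$, we have $\mathrm{tr}\,a^3=3\,\mathrm{tr}(a_0\wedge b\wedge b)+\mathrm{tr}\,b^3$. The block $(b\wedge b)_{22}$ has trace $(2ix^2-4iy^2)\,\omega$, and $(b\wedge b)_{33}$ has the opposite trace. Also,

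$$\mathrm{tr}\,b^3=3\big(b_{13}\wedge b_{32}\wedge b_{21}+b_{12}\wedge b_{23}\wedge b_{31}\big)=18\,x^2y\,(\Omega+\bar\Omega).$$

Hence

$$\mathrm{tr}\,a^3=12t\,(2y^2-x^2)\,\alpha\wedge\omega+36\,x^2y\,\mathrm{Re}\,\Omega.$$

The last equation in (4.6) gives $8t(2y^2-x^2)=12pt^2$, and (4.7) follows. $\square$

We single out three solutions of (4.6), giving instantons $\theta_0,\theta_1,\theta_2$. The last one is defined when $q=0$. Their Chern–Simons forms are read off from (4.7).

| | $t$ | $x^2$ | $y$ | Chern–Simons form |
|---|---|---|---|---|
| $\theta_0$ | $q/6$ | $0$ | $\sqrt{pq/8}$ | $CS_0=-\frac16pq^2\,\alpha\wedge\omega$ |
| $\theta_1$ | $0$ | $q^2/72$ | $q/12$ | $CS_1=\frac1{36}q^3(\mathrm{Re}\,\Omega-2\,\alpha\wedge\omega)$ |
| $\theta_2$ | $4p$ | $-4p^2$ | $p$ | $CS_2=96p^3(\alpha\wedge\omega-\mathrm{Re}\,\Omega)$ |

Each of them reduces to a real group containing $SU(3)$.

- For real $x,y$, the form (4.5) is skew-Hermitian, and $A+a$ is a metric connection on $TM$. So $\theta_1$ is an $SO(7)$-connection, and $\theta_0$ is an $SO(6)$-connection if $pq>0$.
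- If $pq<0$, then $\theta_0$ has $x=0$ and $y$ imaginary. It preserves the Hermitian form $|v|^2-|w|^2$, so it is an $SO^*(6)$-connection. This group is locally isomorphic to $SU(3,1)$.
- For $\theta_2$, the parameter $x$ is imaginary and $y$ is real. Conjugation by $\mathrm{diag}(i,I,I)$ turns it into an $SO(1,6)$-connection.

In each case $\mathrm{tr}$ is real, invariant and non-degenerate on the Lie algebra.

### 4.3 Exact solutions

For a connection $\theta$, we abbreviate $\mathcal P(\theta)=\mathrm{tr}\,F_\theta\wedge F_\theta$.

**Theorem 4.3.** *For every $\eta$-Einstein structure of type $(p,q)$, the $G_2$-structure (4.2) solves the heterotic $G_2$ system. If $q\neq0$, then*

$$dH=\frac{18(q-2p)}{q^3}\,\mathcal P(A)-\frac6{q^2}\,\mathcal P(\theta_0)+\frac{12(3p-q)}{q^3}\,\mathcal P(\theta_1). \tag{4.8}$$

*If $q=0$, then*

$$dH=\frac1{96p^2}\big(\mathcal P(A)-\mathcal P(\theta_2)\big). \tag{4.9}$$

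*The gauge group is compact when $pq>0$.*

*Proof.* If $q\ne0$, then (4.3) and the table give

$$H=-\frac6{q^2}\,CS_0+\frac{12(3p-q)}{q^3}\,CS_1.$$

If $q=0$, they give $H=-CS_2/(96p^2)$. We differentiate these identities and use $d\,CS_j=\mathcal P(\theta_j)-\mathcal P(A)$ to obtain (4.8) and (4.9).

Let $\theta$ be the product of the connections which appear with non-zero coefficient. Endow the product of their structure groups with the corresponding sum of multiples of $\mathrm{tr}$. This pairing is non-degenerate, and (4.8) or (4.9) is the Bianchi identity for it. Every factor of $\theta$ is a $G_2$-instanton. We have already seen that $\varphi$ is integrable with constant $\tau_0$. $\square$

**Corollary 4.4.** *Let $X$ be any smooth complex projective threefold. Then there is a closed 7-manifold $M$, with a locally free circle action and $M/S^1=X$, which carries a one-parameter family of solutions of the heterotic $G_2$ system with $H\ne0$.*

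*Proof.* Choose a smooth very ample divisor $D\subset X$ such that $K_X+\frac12D$ is ample. Consider $X$ as an orbifold with isotropy $\mathbb Z_2$ along $D$. Its orbifold canonical class is $K_X+\frac12D$. By the orbifold version of the Aubin–Yau theorem, see [BG08, Chapter 5], it has a Kähler–Einstein form $\omega$ with Einstein constant $-1$.

Let $M$ be the circle bundle of elements of the orbifold canonical bundle whose norm is that of $e^1\wedge e^2\wedge e^3$. In a uniformising chart along $D$, the isotropy acts by $(w,z_2,z_3)\mapsto(-w,z_2,z_3)$. It acts by $-1$ on $dw\wedge dz_2\wedge dz_3$, and hence freely on the circle bundle. Thus $M$ is a smooth manifold and $M/S^1=X$.

The tautological $(3,0)$-form on $M$ satisfies $d\Omega=i\beta\wedge\Omega$. Here $\beta$ is the connection form induced by the Levi-Civita connection, and $d\beta$ is the Ricci form $-\omega$. For each $q\neq0$, the triple $(\beta/q,\omega,\Omega)$ is therefore $\eta$-Einstein of type $(-1/q,q)$, and Theorem 4.3 applies. The torsion is non-zero by (4.3). $\square$

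*Remark* 4.5. For $q=2p$ the structure is nearly parallel with $\tau_0=q$. The first term in (4.8) then vanishes, and the other two have the coefficients $\mp6/\tau_0^2$ found in (3.1). For $q=3p$ the torsion is $p\,\alpha\wedge\omega$, the last term vanishes, and we are in the situation of Example 3.7. ◯

*Remark* 4.6. For $q=0$ and $x\neq0$, the first two equations in (4.6) force $x^2=-4y^2$. If $x=0$, the only solution is $a=0$. So the only instanton in the family (4.5) with real parameters is $A$ itself. This agrees with [dSGFLSE24, Proposition 5.5], where a family of metric connections on a contact Calabi–Yau manifold is shown to contain no instanton. The exact solution (4.9) is found by passing to Lorentzian signature on the bundle. ◯

## 5 Approximate solutions

We conclude by comparing exact solutions with the $\alpha'$-approximate $G_2$-instantons of [dSGFLSE24, Definition 5.7]. In that definition, the group $K$ and the pairing are fixed. The integrable $G_2$-structure and the connection vary as $\alpha'\to0$, subject to

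$$dH=\alpha'\langle F_\theta\wedge F_\theta\rangle,\qquad |F_\theta\wedge\psi|_g+|\nabla^{\theta,+}F_\theta\wedge\psi|_g=\mathcal O(\alpha')^2.$$

**Proposition 5.1.** *On every closed spin 7-manifold there are $\alpha'$-approximate $G_2$-instantons with bounded curvature, whose structure group is a torus. For any $N\geq2$, the error may be taken to be $\mathcal O(\alpha')^N$.*

*Proof.* By [CN15, Theorem 1.8], the manifold has a coclosed $G_2$-structure $\varphi$. Using the coordinate functions of an embedding in Euclidean space, write its characteristic torsion as a finite sum

$$H=\sum_{j=1}^mf_j\,du_j\wedge dv_j\wedge dw_j$$

with globally defined functions. On the trivial $T^{2m}$-bundle, let $\theta$ be the connection with components $(f_j\,du_j,\ v_j\,dw_j)$. Take the pairing with quadratic form $\sum_ja_jb_j$. Then $dH=\langle F_\theta\wedge F_\theta\rangle$.

For $s\geq1$, the structure $s^3\varphi$ has metric $s^2g$, torsion $s^2H$ and the same characteristic connection. The connection $\theta_s=s(\alpha')^{-1/2}\theta$ satisfies $d(s^2H)=\alpha'\langle F_{\theta_s}\wedge F_{\theta_s}\rangle$. With respect to $s^2g$, its curvature and the covariant derivative of its curvature are $\mathcal O(s^{-1}(\alpha')^{-1/2})$. It suffices to take $s=(\alpha')^{-N-1/2}$. $\square$

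The existence of approximate solutions in this sense therefore places no restriction on the manifold. For exact solutions, the constructions of Sections 2 to 4 rely on the torsion being constant in a distinguished family of frames, which is a rigid condition. They leave the following question open.

**Problem 1.** *Does every closed spin 7-manifold carry a solution of the heterotic $G_2$ system, for some Lie group $K$ and some invariant pairing?*

## A Special linear algebra

Let

$$\varphi_0=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}$$

be the standard $G_2$-structure, with cross product $g(X\times Y,Z)=\varphi_0(X,Y,Z)$. The endomorphisms $L_X=X\times\cdot$ span the orthogonal complement of $\mathfrak g_2$ in $\mathfrak{so}(7)$.

**Lemma A.1.** *The form $\delta(X,Y)=[L_X,L_Y]+L_{X\times Y}$ lies in $\Lambda^2_{14}\otimes\mathfrak g_2$. Moreover,*

$$\mathrm{tr}(L_XL_Y)=-6\,g(X,Y),\qquad \mathrm{tr}\big(L_X[L_Y,L_Z]\big)=6\,\varphi_0(X,Y,Z).$$

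*Proof.* The group $G_2$ acts transitively on orthonormal pairs, so we may evaluate $\delta$ on $e_1,e_2$, for which $e_1\times e_2=e_7$. Under the identification $h\mapsto g(h\,\cdot,\cdot)$ with 2-forms,

$$L_{e_7}=e^{12}+e^{34}+e^{56},\qquad [L_{e_1},L_{e_2}]=e^{12}-2e^{34}-2e^{56}.$$

Their sum has zero contraction with $\varphi_0$, so it lies in $\mathfrak g_2$. Thus $\delta$ is an equivariant map $\Lambda^2\to\mathfrak g_2$, and it vanishes on $\Lambda^2_7$ by Schur's lemma. The first trace formula follows from $L_X^2=-|X|^2$ on $X^\perp$ and $L_XX=0$. The second follows from the first, because $\delta(Y,Z)$ is orthogonal to $L_X$. $\square$

We now use the notation of Section 4, and set $(e\times e)_j=\sum_{k,l}\epsilon_{jkl}\,e^k\wedge e^l$.

**Lemma A.2.** *The following identities hold, together with their complex conjugates:*

$$[e]\wedge e=-e\times e,\qquad e\wedge e^t=\tfrac12[e\times e],\qquad e^t\wedge[e]\wedge e=-6\,\Omega,$$

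$$\bar e^{\,t}\wedge e=2i\,\omega,\qquad [\bar e]\wedge[e]=-e\wedge\bar e^{\,t}-2i\,\omega I.$$

*Furthermore, modulo 2-forms whose wedge product with $\psi$ vanishes,*

$$\bar e\times\bar e\equiv4i\,\alpha\wedge e,\qquad e\wedge\bar e^{\,t}\equiv-\tfrac{2i}3\,\omega I.$$

*Proof.* The five identities follow from the definitions and from

$$\sum_m\epsilon_{jml}\,\epsilon_{mkn}=\delta_{lk}\delta_{jn}-\delta_{ln}\delta_{jk}.$$

By (4.2),

$$\alpha\wedge e^1\wedge\psi=\tfrac14\,\alpha\wedge\Omega\wedge\bar e^2\wedge\bar e^3,\qquad \bar e^2\wedge\bar e^3\wedge\psi=\tfrac i2\,\alpha\wedge\Omega\wedge\bar e^2\wedge\bar e^3.$$

Together with their cyclic permutations, these give the first congruence. For the second, note that $e^j\wedge\bar e^k+\frac{2i}3\delta_{jk}\,\omega$ is a primitive $(1,1)$-form. Its wedge products with $\omega^2$ and $\mathrm{Im}\,\Omega$ therefore vanish. $\square$
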